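\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=420pt,textheight=660pt]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathbb E}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\ho}{\mathcal H^{1}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dH}{\,\mathrm d\mathcal H^{n-1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mnn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sS}{\mathsf S}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
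\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Strong density in $GSBD$ and cohesive fracture]{Strong density of piecewise smooth displacements in $GSBD$, with applications to cohesive fracture energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that piecewise smooth displacements are strongly dense in the whole of $GSBD(\Omega)$. The same holds in each subspace defined by $e(u)\in L^p$, $1\le p<\infty$, and $g(|[u]|)\in L^1(J_u)$, where $g$ is any continuous nondecreasing subadditive function vanishing at $0$. We assume neither that $u$ is integrable nor that its jump set has finite measure. The approximating functions jump on a $C^1$ manifold. The bounded open set $\Omega$ is arbitrary, and under mild conditions on $\partial\Omega$ the approximation is regular up to the boundary. The new part of the jump set has vanishing measure if $p=1$ or if $\hn(J_u)<\infty$. We show that in the remaining case this property fails, for every $p>1$ and already for bounded scalar $SBV$ functions. This settles a point left open by De Philippis, Fusco and Pratelli and by Crismale.
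\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords:} generalised special functions of bounded deformation, strong approximation, cohesive fracture, free discontinuity problems.

\noindent\textbf{MSC 2020:} 49Q20, 74R10, 26A45, 49J45.}

\tableofcontents

\section{Introduction}

In the variational theory of fracture \cite{FM}, and at small strains, a displacement $u\colon\Omega\subset\Rn\to\Rn$, $n\ge2$, is assigned an energy of the form
\begin{equation}\tag{E}\label{eq:E}
\int_\Omega W(e(u))\dx+\int_{J_u}\phi([u],\nu_u)\dH .
\end{equation}
Here $e(u)$ is the approximate symmetric gradient, $J_u$ is the jump set, $\nu_u$ is its normal, and $[u]=u^+-u^-$ is the opening. For brittle materials $\phi$ is constant. For cohesive materials \cite{Bar} it vanishes with the opening and typically saturates, as $|[u]|\wedge1$ does. In the second case finite energy controls neither the size of $u$ nor the measure of $J_u$. Dal Maso's space $GSBD(\Omega)$ \cite{DM} is large enough for both models. Since constructions such as recovery sequences can be carried out by hand only for regular displacements, one needs to know that these are dense in a topology for which \eqref{eq:E} is continuous.

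For brittle energies the relevant space is
\[
GSBD^p(\Omega):=\{u\in GSBD(\Omega)\colon e(u)\in L^p,\ \hn(J_u)<\infty\}.
\]
After the results in $SBV$ of \cite{BCP,CT}, density theorems were obtained in \cite{Cha,Iur,CFI19} for displacements in $L^p$, and in \cite{Fri} with no integrability for $n=p=2$. Chambolle and Crismale \cite[Theorem~1.1]{CC} treated all of $GSBD^p$, for every $n$ and every $p>1$. Their theorem is our starting point. Cagnetti, Chambolle and Scardia \cite{CCS} later gave a complementary approximation in $GSBD^p$, which leaves $u$ unchanged outside a small set. All these results require $\hn(J_u)<\infty$.

Less is known when the jump set has infinite measure. De Philippis, Fusco and Pratelli \cite{DFP} approximate $SBV$ functions in the $BV$ norm, and Crismale \cite{Cri} approximates $SBD$ functions in the $BD$ norm. Thus $[u]$ must be integrable, and the surface densities that pass to the limit grow at most linearly near $0$. General subadditive densities were reached by Conti, Focardi and Iurlano \cite{CFI25} in $SBV$ and $GSBV$; see also \cite{DF} for approximation in energy in $GBV_\star$. These works use control of the full gradient, and truncations, neither of which is available in linearised elasticity. To our knowledge, no strong density theorem was known for the space $GSBD$ itself.

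We call \emph{gauge} a continuous, nondecreasing, subadditive function $g\colon[0,\infty)\to[0,\infty)$ with $g(0)=0$. For $1\le p<\infty$ we set
\[
GSBD^{p,g}(\Omega):=\Big\{u\in GSBD(\Omega)\colon e(u)\in L^p(\Omega;\Mnn),\ \int_{J_u}g(|[u]|)\dH<\infty\Big\}.
\]
For $g(t)=t\wedge1$ this space contains $GSBD^p(\Omega)$, and if moreover $p=1$ it is all of $GSBD(\Omega)$. We call \emph{doubling} a continuous nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ and $\psi(2t)\le C_\psi\psi(t)$.

A function $v\colon\Omega\to\Rn$ is \emph{piecewise smooth with crack $M$} if:
\begin{itemize}
\item $M$ is the union of a family, locally finite in $\Omega$, of pairwise disjoint compact $C^1$ hypersurfaces of $\Omega$, with or without boundary;
\item $v\in C^\infty(\Omega\sm M;\Rn)$, and $v$ and each of its derivatives are bounded on $K\sm M$ for every compact $K\subset\Omega$;
\item $\hn(M\sm J_v)=0$.
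\end{itemize}
Such a function is in $SBV_{\rm loc}(\Omega;\Rn)$, and $J_v\subset M$. Our main result is the following.

\begin{theorem}\label{teo:main}
Let $\Omega\subset\Rn$ be a bounded open set, $1\le p<\infty$, $g$ a gauge, and $u\in GSBD^{p,g}(\Omega)$. Let $\psi$ be a doubling function with $\psi(|u|)\in L^1(\Omega)$, for instance $\psi(t)=t\wedge1$. Then there are piecewise smooth functions $u_k\in GSBD^{p,g}(\Omega)$, with cracks $M_k$, such that $u_k\to u$ in measure and
\begin{subequations}\label{eq:main}
\begin{gather}
\int_\Omega\psi(|u_k-u|)\dx\to0,\label{main1}\\
e(u_k)\to e(u)\quad\text{in }L^p(\Omega;\Mnn),\label{main2}\\
\int_{J_{u_k}\cup J_u}g(|[u_k]-[u]|)\dH\to0,\label{main3}\\
\hn(M_k\sm J_u)\to0\quad\text{if $p=1$ or }\hn(J_u)<\infty,\label{main4}\\
\hn(J_{u_k}\triangle J_u)\to0\quad\text{if }\hn(J_u)<\infty.\label{main5}
\end{gather}
\end{subequations}
Moreover, the traces $u_k^\pm$ converge to $u^\pm$ in $\hn$-measure on every rectifiable subset of $\Omega$ of finite measure.
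\end{theorem}

Under a condition on the boundary, the regularity is global.

\begin{theorem}\label{teo:bdry}
In Theorem~\ref{teo:main}, assume in addition that $\Omega$ is Lipschitz, or that $\hn(\partial\Omega)<\infty$ and $g$ is bounded. Then the $u_k$ may be taken to be restrictions of compactly supported piecewise smooth functions on $\Rn$. Thus $M_k$ is the intersection of $\Omega$ with a compact $C^1$ manifold, and
\[
u_k\in SBV^p(\Omega;\Rn)\cap W^{m,\infty}(\Omega\sm M_k;\Rn)\qquad\text{for every }m\in\mathbb N .
\]
On rectifiable subsets of $\partial\Omega$, the traces of these functions converge in measure to those of $u$, extended by $0$.
\end{theorem}

For $g(t)=t\wedge1$, $p>1$ and $\hn(J_u)<\infty$ we recover \cite[Theorem~1.1]{CC} (see Remark~\ref{rem:CC}). Even in this case there is a gain: the crack is a manifold, $\partial\Omega$ need not be rectifiable, and the condition $\psi(t)\le C(1+t^p)$ is removed. For $g(t)=\psi(t)=t$ we recover the convergences of the three theorems of \cite{Cri}, now with a manifold as jump set also for $p>1$. For general $g$ we obtain the counterpart of \cite{CFI25} in linearised elasticity. The restriction to special functions is natural: with a Cantor part, strong approximation can fail even by arbitrary $BV$ functions \cite{LN}.

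One would like \eqref{main4} to hold in all cases, so that the approximating crack lies essentially inside the original one. For $p>1$ and an infinite jump set this property is missing from \cite[Theorem~B]{DFP} and from \cite[Theorem~1.3]{Cri}, as is pointed out after the latter statement and in the introduction of \cite{CFI25}. Our second result is that it is false.

\begin{theorem}\label{teo:counter}
Let $n\ge2$, $1<p<\infty$, and $\Omega=(0,1)\times(-1,2)\times(0,1)^{n-2}$. There are $c>0$ and a scalar function $f\in SBV(\Omega)\cap L^\infty(\Omega)$ with $\nabla f\in L^p(\Omega;\Rn)$ such that $u:=fe_2$ satisfies
\[
\int_\Omega|v-u|\wedge1\dx+\int_\Omega|e(v)-e(u)|^p\dx+\hn(J_v\sm J_u)\ge c
\qquad\text{for every }v\in GSBD^p(\Omega).
\]
\end{theorem}

Taking $v$ parallel to $e_2$ gives the same obstruction in the scalar setting of \cite{DFP}. The example belongs to $GSBD^{p,g}$ for $g(t)=t$ and for $g(t)=t\wedge1$. We do not know for exactly which gauges such an example exists.

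The proof of Theorem~\ref{teo:main} uses no Korn-type inequality and no reflection. We attach to each cube of a Whitney grid the affine interpolant of $u$ at $n+1$ random points, and we glue these maps by a partition of unity. Near a manifold $\Gamma$ that carries most of the jump, a cube receives two interpolants, one from each side. The result is controlled by the variation of $u$ along the segments joining the sample points, which has a bulk part and a jump part. Where the jump part dominates, we insert a rigid inclusion that almost fills the cube. The jump so created is then bounded by the jump part alone, which is what an arbitrary gauge requires.

Several ingredients come from earlier work. Interpolation of point values, combined with an averaging argument, goes back in this context to \cite{Cha} and was developed in \cite{Iur,CFI19,CC25}. The rigidity of a simplex whose edges avoid the jump is used in \cite{CCF}. Separating the bulk and jump contributions along edges is the key idea of \cite{CFI25}. Treating the two sides of the main crack separately, and the rest by an estimate with a non-sharp constant, is the scheme of \cite{Cha,CC,Cri}.

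Section~\ref{Sec1} collects the tools. Section~\ref{Sec2} contains the construction, and Section~\ref{Sec3} the proofs of Theorems~\ref{teo:main} and~\ref{teo:bdry}. Theorem~\ref{teo:counter} is proved in Section~\ref{Sec4}. In Section~\ref{Sec5} we draw the consequence for the energies \eqref{eq:E}.

\section{Notation and preliminaries}\label{Sec1}

We write $|A|$ for the Lebesgue measure of $A$, $B(x,r)$ for open balls, and $]x,y[$ for open segments. The canonical basis is $e_1,\dots,e_n$, and $e_0:=0$. \emph{Rectifiable} means countably $(\hn,n-1)$-rectifiable. Given a unit vector $\nu$, we denote by $x'$ the projection of $x$ on $\nu^\perp$. For $BV$ and $SBV$ we refer to \cite{AFP}. A gauge satisfies
\begin{equation}\label{eq:gauge}
g(Ct)\le(C+1)g(t),\qquad g(t)\le g(\eta)\Big(1+\frac t\eta\Big),\qquad g\Big(\sum_it_i\Big)\le\sum_ig(t_i)
\end{equation}
for all $C,\eta>0$ and all convergent series with $t_i\ge0$. A doubling function satisfies $\psi(s+t)\le C_\psi(\psi(s)+\psi(t))$.

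\step{$GSBD$ functions.}
For a unit vector $\xi$ and $z\in\xi^\perp$, let $\hat u^\xi_z(t):=u(z+t\xi)\cdot\xi$ and $B^\xi_z:=\{t\colon z+t\xi\in B\}$. A measurable $u\colon\Omega\to\Rn$ is in $GSBD(\Omega)$ if there is a finite measure $\lambda_u$ such that, for every $\xi$, almost every slice $\hat u^\xi_z$ is in $SBV_{\rm loc}(\Omega^\xi_z)$ and
\begin{equation}\label{eq:def}
\int_{\xi^\perp}\Big(\int_{B^\xi_z}|\nabla\hat u^\xi_z|\,\mathrm dt+\sum_{t\in B^\xi_z}|[\hat u^\xi_z](t)|\wedge1\Big)\dH(z)\le\lambda_u(B)
\end{equation}
for all Borel sets $B\subset\Omega$. This is a vector space. We always work with Borel representatives.

We use the following facts from \cite[Theorems~5.2, 6.2, 8.1, 9.1]{DM}. The set $J_u$ is rectifiable and $e(u)\in L^1$. One-sided traces $u^\pm$ exist $\hn$-a.e.\ on every $C^1$ hypersurface, hence on every rectifiable set. They are linear in $u$, and $[u]=0$ off $J_u$. For every $\xi$ and almost every line parallel to $\xi$:
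\begin{itemize}
\item the approximate derivative of the slice is $e(u)\xi\cdot\xi$;
\item the slice jumps only at points of $J_u$, by the amount $\pm[u]\cdot\xi$;
\item where the line crosses a given $C^1$ hypersurface transversally, the one-sided limits of the slice are $u^\pm\cdot\xi$.
\end{itemize}
By the area formula, \eqref{eq:def} gives $\int_{J_u}(|[u]\cdot\xi|\wedge1)|\nu_u\cdot\xi|\dH\le\lambda_u(\Omega)$. Averaging in $\xi$, we get
\begin{equation}\label{eq:wedge}
\int_{J_u}|[u]|\wedge1\dH<\infty .
\end{equation}

For Borel functions $f,h\ge0$, with $h=0$ off $J_u$, we set
\[
\sI(f;x,y):=\int_{]x,y[}f\,\mathrm d\ho,\qquad \sS(h;x,y):=\sum_{z\in\,]x,y[}h(z).
\]

\begin{lemma}\label{le:seg}
Let $D$ be a ball of radius $r$ and $u\in GSBD(D)$.

\emph{(i)} For almost every $(x,y)\in D\times D$,
\begin{equation}\label{eq:ftc}
|(u(y)-u(x))\cdot(y-x)|\le|y-x|\,\big(\sI(|e(u)|;x,y)+\sS(|[u]|;x,y)\big)<\infty .
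\end{equation}
The integrals over $D\times D$ of $\sI(f;\cdot,\cdot)$ and $\sS(h;\cdot,\cdot)$ are at most $Cr^{n+1}\int_Df\dx$ and $Cr^{n+1}\int_Dh\dH$, respectively, with $C=C(n)$.

\emph{(ii)} Let $\Sigma$ be the graph of an $L$-Lipschitz function on $\nu^\perp$, and let
\[
\Pi^\pm:=\{(x,y)\in(\Sigma\cap D)\times D\colon\pm(y-x)\cdot\nu>(L+1)|(y-x)'|\},
\]
endowed with $\hn\otimes\mathcal L^n$. Almost everywhere on $\Pi^\pm$, \eqref{eq:ftc} holds with $u^\pm(x)$ in place of $u(x)$, where $u^+$ is the trace from above. The integrals over $\Pi^\pm$ of $\sI(f;\cdot,\cdot)$ and $\sS(h;\cdot,\cdot)$ are at most $Cr^{n}\int_Df\dx$ and $Cr^{n}\int_Dh\dH$, with $C=C(n,L)$.
\end{lemma}

\begin{proof}
Write $y=x+t\xi$ with $|\xi|=1$ and $0<t<2r$, so that $\mathrm dy=t^{n-1}\mathrm dt\,\mathrm d\xi$, and fix $\xi$. Bound $\sI$ and $\sS$ by the same quantities computed on the whole chord of $D$ through $x$ in the direction $\xi$. By Fubini's theorem and the area formula, these have integrals over $\xi^\perp$ at most $\int_Df\dx$ and $\int_Dh\dH$.

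In case (i), integration over $x\in D$ costs a further factor $2r$. In case (ii), the projection of $\Sigma$ onto $\xi^\perp$ is bi-Lipschitz, uniformly for $\xi$ in the cone, so integration over $x\in\Sigma\cap D$ costs a constant factor. Integrating in $t$ and $\xi$ gives the bounds.

The first inequality in \eqref{eq:ftc} is the fundamental theorem of calculus on the slices. The second follows from the bounds just proved and \eqref{eq:wedge}.
\end{proof}

\begin{lemma}\label{le:simplex}
Let $z\in\Rn$, $\ell>0$, and
\begin{equation}\label{eq:balls}
y_i\in B\Big(z+\frac\ell{16}e_i,\frac{\ell}{64\sqrt n}\Big)\subset B\Big(z,\frac\ell8\Big),\qquad i=0,\dots,n.
\end{equation}
Given $U_0,\dots,U_n\in\Rn$, let $a$ be the affine map with $a(y_i)=U_i$, and let
\[
m:=\ell^{-1}\max_{i,j}|(U_i-U_j)\cdot(y_i-y_j)|.
\]
Then, for $|x-z|\le48\sqrt n\,\ell$ and $U\in\Rn$, with $C=C(n)$,
\begin{subequations}
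\begin{gather}
|a(x)|+\ell|\nabla a|\le C\max_i|U_i|,\label{sim1}\\
\ell|e(a)|\le Cm,\label{sim2}\\
|U-a(x)|\le Cm+C\ell^{-1}\max_i|(U-U_i)\cdot(x-y_i)|.\label{sim3}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
The matrix with columns $16(y_i-y_0)/\ell$ is within $1/2$ of the identity. This gives \eqref{sim1}. Next, $e(a)(y_i-y_j)\cdot(y_i-y_j)=(U_i-U_j)\cdot(y_i-y_j)$. By polarisation $|e(a)(y_i-y_0)\cdot(y_j-y_0)|\le2\ell m$, whence \eqref{sim2}. Finally,
\[
(U-a(x))\cdot(x-y_i)=(U-U_i)\cdot(x-y_i)-e(a)(x-y_i)\cdot(x-y_i).
\]
Subtracting the identity for $i=0$ bounds $(U-a(x))\cdot(y_i-y_0)$ for all $i$, and \eqref{sim3} follows.
\end{proof}

\begin{lemma}\label{le:trace}
Let $\Sigma$ be a Lipschitz graph and $D$ a ball centred on $\Sigma$. There are a neighbourhood $\Sigma_0$ of the centre in $\Sigma$ and a constant $C$ such that every $u\in GSBD(D)$ satisfies
\begin{equation}\label{eq:trace}
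\int_{\Sigma_0}|u^\pm|\wedge1\dH\le C\int_D\big(|u|\wedge1+|e(u)|\big)\dx+C\int_{J_u}|[u]|\wedge1\dH .
\end{equation}
If $g$ is a gauge and $g(|[u]|)$ is integrable on $J_u\sm\Sigma$, then $g(|u^\pm|)$ is integrable on $\Sigma_0$.
\end{lemma}

\begin{proof}
We treat $u^+$. Choose $\Sigma_0$ and a ball $B$ with $\Sigma_0\times B\subset\Pi^+$. The corresponding open segments do not meet $\Sigma$. Let
\[
G(y):=\int_{\Sigma_0}g\big(|(u(y)-u^+(x))\cdot(y-x)|\big)\dH(x).
\]
By Lemma~\ref{le:seg}(ii) and \eqref{eq:gauge},
\[
\int_BG\dy\le C\int_B\int_{\Sigma_0}g\big(\sI(|e(u)|;x,y)\big)\dH(x)\dy+C\int_{J_u\sm\Sigma}g(|[u]|)\dH .
\]
For $g(t)=t\wedge1$ the first term on the right is at most $C\int_D|e(u)|\dx$. Then \eqref{eq:trace} follows, because $\int_B|U\cdot(y-x)|\wedge1\dy\ge c\,(|U|\wedge1)$ for all $U,x\in\Rn$.

For general $g$ the right-hand side is finite, since $g(t)\le g(1)(1+t)$. So there are affinely independent $y_0,\dots,y_n\in B$ with $G(y_i)<\infty$. We conclude from the bound $|u^+(x)|\le C\max_i|u^+(x)\cdot(y_i-x)|$.
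\end{proof}

The following Korn--Poincar\'e inequality is needed only for Theorem~\ref{teo:counter}. It is contained in \cite[Theorem~1.1]{CCS}, where the perimeter of $\omega$ is bounded by $c\hn(J_v)$. The volume bound follows from the isoperimetric inequality and $|\omega|\le|V|$.

\begin{proposition}\label{prop:CCS}
Let $V\subset\Rn$ be a bounded connected Lipschitz open set and $1<p<\infty$. There is $c>0$ such that for every $v\in GSBD^p(V)$ there are an affine map $a$ with $e(a)=0$ and a set $\omega\subset V$ with
\[
|\omega|\le c\,\hn(J_v),\qquad\|v-a\|_{L^p(V\sm\omega)}\le c\,\|e(v)\|_{L^p(V)} .
\]
\end{proposition}

\section{Approximation with a prescribed main crack}\label{Sec2}

Let $\kappa:=12\sqrt n$. We call \emph{admissible} a finite union $\Gamma$ of pairwise disjoint compact subsets of $\Omega$ of the form
\[
\Gamma_j=\{x\in\Sigma_j\colon x'\in\omega_j\},\qquad\Sigma_j=\{s_j=0\},\qquad s_j(x)=x\cdot\nu_j-\gamma_j(x').
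\]
Here $\nu_j$ is a unit vector, $\omega_j$ is the closure of a bounded smooth open subset of $\nu_j^\perp$, and $\gamma_j\in C^1(\nu_j^\perp)$ satisfies $|\nabla\gamma_j|\le1/(8\kappa)$. We denote by $\partial\Gamma$ the boundary of the manifold $\Gamma$.

Given $u\in GSBD^{p,g}(\Omega)$, we define a weight $h$ and a finite measure $\mu$ by
\begin{equation}\label{eq:mu}
h:=\begin{cases}g(|[u]|)&\text{if }\hn(J_u)=\infty,\\ g(|[u]|)+\chi_{J_u}&\text{if }\hn(J_u)<\infty,\end{cases}
\qquad\mu(B):=\int_{B\cap J_u}h\dH .
\end{equation}
The next theorem bounds the approximation error by the part of $\mu$ that is missed by $\Gamma$, with a constant independent of $\Gamma$.

\begin{theorem}\label{teo:rough}
Let $\Omega$, $p$, $g$, $u$, $\psi$ be as in Theorem~\ref{teo:main}, with $g(t),\psi(t)\ge t\wedge1$. Let $w\in C_c(\Omega;\Rn)$, $F\in C_c(\Omega;\Mnn)$, and $A:=1+\sup|F|$. Let $\Gamma$ be admissible, and let $\delta>0$ satisfy
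\begin{equation}\label{eq:data}
\int_\Omega\psi(|u-w|)\dx+\int_\Omega|e(u)-F|^p\dx+A^{p-1}\mu(\Omega\sm\Gamma)\le\delta .
\end{equation}
Then there is a piecewise smooth $U\in GSBD^{p,g}(\Omega)$, with crack $M\supset\Gamma$, such that
\begin{subequations}\label{eq:rough}
\begin{gather}
\int_\Omega\psi(|U-u|)\dx\le C\delta,\label{rough1}\\
\int_\Omega|e(U)-e(u)|^p\dx\le C\delta,\label{rough2}\\
\int_{M\cup J_u}g(|[U]-[u]|)\dH\le C\delta,\label{rough3}\\
\hn(M\sm\Gamma)\le C\delta\quad\text{if $p=1$ or }\hn(J_u)<\infty .\label{rough4}
\end{gather}
\end{subequations}
The constant $C$ depends only on $n$, $p$, $C_\psi$ and $|\Omega|$. If $u$ vanishes outside a compact subset of $\Omega$, then so does $U$, and $M$ is compact.
\end{theorem}

\begin{proof}
Throughout the proof $C$ has the dependence just stated. The parameter $\eps$ is a negative power of $2$, which we take small depending on all the data.

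\step{The grid.}
Consider the closed dyadic cubes $Q$, with centre $x_Q$ and side $\ell_Q\le\eps$, such that $B(x_Q,4\kappa\ell_Q)\subset\Omega$. The maximal ones tile $\Omega$, and from now on $Q$ denotes one of them. Let $D_Q:=B(x_Q,\kappa\ell_Q)$, and let $2Q$ be the concentric cube of side $2\ell_Q$.

For $x\in D_Q$ we have $\dist(x,\partial\Omega)\ge3\kappa\ell_Q$. If $\ell_Q<\eps$, maximality also gives $\dist(x,\partial\Omega)\le10\kappa\ell_Q$. Hence $\ell_{Q'}\le2\ell_Q$ whenever $D_Q\cap D_{Q'}\ne\emptyset$. The balls $D_Q$ therefore form a locally finite family with overlap at most $C$. We fix a smooth partition of unity $(\varphi_Q)$, with $\varphi_Q\ge0$ supported in the interior of $2Q$ and $|\nabla\varphi_Q|\le C/\ell_Q$.

We take $\eps$ so small that $\eps A\le1$, that no $D_Q$ meets two of the $\Gamma_j$, and that $\ell_Q=\eps$ whenever $D_Q$ meets $\Gamma$. Set
\[
N_\eps:=\{x\in\Gamma\colon\dist(x,\partial\Gamma)\le8\kappa\eps\},\qquad J^*:=(J_u\sm\Gamma)\cup(J_u\cap N_\eps).
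\]
Since $\mu(N_\eps)\to\mu(\partial\Gamma)=0$, we may assume that
\begin{equation}\label{eq:Jstar}
A^{p-1}\mu(J^*)\le2\delta .
\end{equation}
If $x\in\Gamma_j\sm N_\eps$, then $\dist(x',\partial\omega_j)>4\kappa\eps$. Hence
\begin{equation}\label{eq:inside}
D_Q\cap\Gamma_j\sm N_\eps\ne\emptyset\quad\Longrightarrow\quad D_Q\cap\Sigma_j\subset\Gamma_j .
\end{equation}

\step{Nodes and samples.}
We say that $Q$ is \emph{split} if $\emptyset\ne2Q\cap\Sigma_j\subset\Gamma_j$ for some $j$. A split cube carries two \emph{nodes} $\alpha=(Q,\pm)$, with
\[
\varphi_\alpha:=\varphi_Q\chi_{\{\pm s_j>0\}},\qquad P_\alpha:=\operatorname{int}Q\cap\{\pm s_j>0\},\qquad z_\alpha:=x_Q\pm4\sqrt n\,\eps\,\nu_j .
\]
Any other cube carries one node $\alpha$, with $\varphi_\alpha:=\varphi_Q$, $P_\alpha:=\operatorname{int}Q\sm\Gamma$ and $z_\alpha:=x_Q$. We write $Q_\alpha$, $\ell_\alpha$, $D_\alpha$ for $Q$, $\ell_Q$, $D_Q$. The \emph{cells} $P_\alpha$ are open and disjoint, they miss $\Gamma$, and they cover almost all of $\Omega$. The functions $\varphi_\alpha$ form a smooth partition of unity in $\Omega\sm\Gamma$.

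For each node, let $y_{\alpha,0},\dots,y_{\alpha,n}$ be random points, uniformly distributed in the balls \eqref{eq:balls} with $z=z_\alpha$ and $\ell=\ell_\alpha$. All these \emph{samples} are independent, and $\E$ denotes expectation. Let $a_\alpha$ be the affine map that agrees with $u$ at the samples of $\alpha$. We define
\[
v:=\sum_\alpha\varphi_\alpha a_\alpha,\qquad r_\alpha(x):=a_\alpha(x)-e(a_\alpha)(x-z_\alpha),
\]
so that $e(r_\alpha)=0$.

We call $\beta$ a \emph{neighbour} of $\alpha$ if $\beta=\alpha$ or $\varphi_\beta\not\equiv0$ on $P_\alpha$. Let $Y_\alpha$ be the set of the samples of all neighbours of $\alpha$. There are at most $C$ neighbours. By the choice of $\kappa$, their cubes $2Q_\beta$ and their sampling balls lie in $D_\alpha$.

\step{The segments between samples.}
Let $\alpha=(Q,\pm)$ be a node of a split cube, $x\in2Q\cap\Sigma_j$, and $y\in B(z_\alpha,\eps/8)$. Then $\pm(y-x)\cdot\nu_j\ge(3\sqrt n-\frac18)\eps$ and $|(y-x)'|\le(\sqrt n+\frac18)\eps$. Therefore
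\begin{equation}\label{eq:cone}
\pm(y-x)\cdot\nu_j>2|(y-x)'|+\eps,\qquad\pm s_j(x+t(y-x))\ge t\eps\quad\text{for }t\in[0,1].
\end{equation}
We claim that, for every node $\alpha$,
\begin{equation}\label{eq:avoid}
\text{a segment with endpoints in $Y_\alpha$ can meet $\Gamma$ only in $N_\eps$.}
\end{equation}
Suppose that such a segment meets $\Gamma_j\sm N_\eps$. By \eqref{eq:inside}, for each neighbour $\beta$ either $Q_\beta$ is split or $2Q_\beta\cap\Sigma_j=\emptyset$. It follows that the cube $Q_\alpha$, or its half corresponding to $\alpha$, lies on one side of $\Sigma_j$, say $\{s_j>0\}$.

If $Q_\beta$ is split, then $\beta=(Q_\beta,+)$, and $s_j\ge\eps$ at its samples by \eqref{eq:cone}. Otherwise $2Q_\beta\subset\{s_j>0\}$, and $s_j\ge\frac78\ell_\beta\ge\frac7{16}\eps$ at its samples. The segment has length at most $2\kappa\eps$, and $|\nabla\gamma_j|\le1/(8\kappa)$. So along it $s_j$ is at least the smaller of its values at the endpoints minus $\eps/8$. This is positive, a contradiction, and \eqref{eq:avoid} is proved.

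\step{Estimates in a cell.}
Fix $\alpha$, and write $\ell:=\ell_\alpha$, $S_\alpha:=F(x_{Q_\alpha})$, $c_\alpha:=w(x_{Q_\alpha})$. With sums over the pairs $\{y,\tilde y\}$ of distinct samples in $Y_\alpha$, let
\begin{align*}
B_\alpha&:=\sum\sI(|e(u)|;y,\tilde y),&\widetilde B_\alpha&:=\sum\sI(|e(u)-S_\alpha|;y,\tilde y),\\
T_\alpha&:=\sum\sS(|[u]|;y,\tilde y),&H_\alpha&:=\sum\sS(h\chi_{J^*};y,\tilde y).
\end{align*}
Let also $\Psi_\alpha:=\sum_{y\in Y_\alpha}\psi(|u(y)-c_\alpha|)$. Almost surely these quantities are finite, and \eqref{eq:ftc} holds for all the pairs, both for $u$ and for $u(x)-S_\alpha x$. By \eqref{eq:avoid} and \eqref{eq:gauge},
\begin{equation}\label{eq:TH}
T_\alpha\wedge1\le g(T_\alpha)\le H_\alpha .
\end{equation}

Let $\beta$ be a neighbour of $\alpha$. We estimate $a_\beta-a_\alpha$ at the samples of $\beta$ by \eqref{sim3}, and then in $D_\alpha$ by \eqref{sim1}. Together with \eqref{sim2} this gives
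\[
\ell|e(a_\alpha)|+\sup_{D_\alpha}|a_\beta-a_\alpha|+\ell|\nabla(a_\beta-a_\alpha)|\le C(B_\alpha+T_\alpha).
\]
The same argument applies to $u(x)-S_\alpha x$, whose interpolants are $a_\beta(x)-S_\alpha x$. It yields the same bound with $e(a_\alpha)-S_\alpha$ and $\widetilde B_\alpha$ in place of $e(a_\alpha)$ and $B_\alpha$. In $P_\alpha$ we have $v=a_\alpha+\sum_\beta\varphi_\beta(a_\beta-a_\alpha)$. Hence, in $P_\alpha$,
\begin{equation}\label{eq:cell}
|v-r_\alpha|\le C(B_\alpha+T_\alpha),\qquad\ell|e(v)-S_\alpha|\le C(\widetilde B_\alpha+T_\alpha).
\end{equation}
Applying \eqref{sim1} to $u-c_\alpha$, we also get
\begin{equation}\label{eq:cellpsi}
\psi(|v-c_\alpha|)+\psi(|r_\alpha-c_\alpha|)\le C\Psi_\alpha\quad\text{in }P_\alpha .
\end{equation}
All the segments have length at most $C\ell$, and at least one has length at least $\ell/C$. Therefore
\begin{equation}\label{eq:BB}
B_\alpha\le\widetilde B_\alpha+CA\ell,\qquad\ell|S_\alpha|\le C(B_\alpha+\widetilde B_\alpha).
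\end{equation}

\step{Choice of the samples.}
We show that the random variables
\[
X_1:=\sum_\alpha\big(\ell_\alpha^{n-p}\widetilde B_\alpha^p+A^{p-1}\ell_\alpha^{n-1}H_\alpha+\ell_\alpha^n\Psi_\alpha\big),\qquad
X_2:=\sum_{\alpha=(Q,\pm)}\int_{\Gamma\cap2Q}g(|u^\pm-a_\alpha|)\dH
\]
have expectation at most $C\delta$ if $\eps$ is small. The second sum runs over the nodes of split cubes, and on $\Gamma_j$ the trace $u^\pm$ is taken from $\{\pm s_j>0\}$.

Two distinct samples in $Y_\alpha$ have joint density at most $C\ell_\alpha^{-2n}$ on $D_\alpha\times D_\alpha$. By H\"older's inequality on the segments and Lemma~\ref{le:seg}(i),
\[
\E X_1\le C\sum_\alpha\Big(\int_{D_\alpha}\big(|e(u)-S_\alpha|^p+\psi(|u-c_\alpha|)\big)\dx+A^{p-1}\mu(J^*\cap D_\alpha)\Big).
\]
The functions $F$ and $w$ are uniformly continuous and the $D_\alpha$ have bounded overlap. So \eqref{eq:data} gives, for $\eps$ small,
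\begin{equation}\label{eq:osc}
\sum_\alpha\int_{D_\alpha}\big(|e(u)-S_\alpha|^p+\psi(|u-c_\alpha|)\big)\dx\le C\delta .
\end{equation}
With \eqref{eq:Jstar} this proves $\E X_1\le C\delta$.

Now let $\alpha=(Q,\pm)$. By \eqref{eq:cone}, Lemma~\ref{le:seg}(ii) applies with $L=1$ to the pairs $(x,y_{\alpha,i})$ with $x\in\Gamma\cap2Q$. By \eqref{sim3}, almost surely and for $\hn$-a.e.\ such $x$,
\[
|u^\pm(x)-a_\alpha(x)|\le C\sum\big(\sI(|e(u)|;y,\tilde y)+\sS(|[u]|;y,\tilde y)\big),
\]
where the sum is over the pairs in $\{x,y_{\alpha,0},\dots,y_{\alpha,n}\}$. By \eqref{eq:cone} none of these open segments meets $\Gamma$. We apply $g$, using the second inequality of \eqref{eq:gauge} on the terms $\sI$ and the third on the terms $\sS$. Since $\hn(\Gamma\cap2Q)\le C\eps^{n-1}$, the two parts of Lemma~\ref{le:seg} give, for every $\eta>0$,
\[
\E\int_{\Gamma\cap2Q}g(|u^\pm-a_\alpha|)\dH\le Cg(\eta)\hn(\Gamma\cap2Q)+C\frac{g(\eta)}\eta\int_{D_Q}|e(u)|\dx+C\mu(D_Q\sm\Gamma).
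\]
Summing over the nodes,
\[
\E X_2\le Cg(\eta)\hn(\Gamma)+C\frac{g(\eta)}\eta\int_{\{\dist(\cdot,\Gamma)<2\kappa\eps\}}|e(u)|\dx+C\delta .
\]
Choosing first $\eta$ and then $\eps$ small, we get $\E X_2\le C\delta$.

We now fix $\eps$, and an outcome for which all the almost sure properties above hold and
\begin{equation}\label{eq:X}
X_1+X_2\le C\delta .
\end{equation}

\step{The approximating function.}
Let $\theta:=1$ if $p=1$, and $\theta:=0$ if $p>1$. A node is \emph{bad} if $T_\alpha>\max\{B_\alpha,\theta\}$, and \emph{good} otherwise. For each bad node we choose a smooth open set $O_\alpha\subset\subset P_\alpha$ with
\begin{equation}\label{eq:O}
\hn(\partial O_\alpha)\le C\ell_\alpha^{n-1},\qquad\int_{P_\alpha\sm O_\alpha}|e(v)-S_\alpha|^p\dx\le\delta\ell_\alpha^n .
\end{equation}
To find it, note that $\partial P_\alpha\subset\partial Q_\alpha\cup\Gamma$. Thus, for $t\le\ell_\alpha$, the points of $P_\alpha$ within distance $t$ of $\partial P_\alpha$ form a set of measure at most $C\ell_\alpha^{n-1}t$. Take $\zeta\in C_c^\infty(P_\alpha)$ equal to $1$ on the rest of $P_\alpha$, with $|\nabla\zeta|\le C/t$. By the coarea formula and Sard's theorem, a suitable superlevel set of $\zeta$ is smooth and satisfies the first bound. It satisfies the second if $t$ is small, because $e(v)$ is bounded in $P_\alpha$.

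We define
\[
U:=\begin{cases}r_\alpha&\text{in }O_\alpha,\ \alpha\text{ bad},\\ v&\text{elsewhere},\end{cases}
\qquad M:=\Gamma\cup\bigcup_{\alpha\text{ bad}}\partial O_\alpha .
\]
The hypersurfaces composing $M$ are compact, disjoint and locally finite in $\Omega$. The function $U$ is smooth in $\Omega\sm M$, and its derivatives are bounded on $K\sm M$ for compact $K\subset\Omega$.

Suppose that $u$ vanishes outside a compact set $K\subset\Omega$. Only finitely many $D_\alpha$ meet $K$. The other nodes are good, and $v=0$ in their cells. This gives the last assertion of the theorem.

\step{Proof of \eqref{rough1}.}
By \eqref{eq:cellpsi},
\[
\int_{P_\alpha}\psi(|U-u|)\dx\le C\ell_\alpha^n\Psi_\alpha+C\int_{D_\alpha}\psi(|u-c_\alpha|)\dx .
\]
We sum over $\alpha$ and use \eqref{eq:osc} and \eqref{eq:X}.

\step{Proof of \eqref{rough2}.}
If $\alpha$ is good, then $T_\alpha\le B_\alpha\wedge T_\alpha+\theta(T_\alpha\wedge1)$. If $\alpha$ is bad, then $B_\alpha=B_\alpha\wedge T_\alpha$, and $e(U)=0$ in $O_\alpha$. We use \eqref{eq:cell} in the first case and the second inequality of \eqref{eq:BB} in the second. In the good cells and in the sets $O_\alpha$ we obtain
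\[
\ell_\alpha|e(U)-S_\alpha|\le C\big(\widetilde B_\alpha+B_\alpha\wedge T_\alpha+\theta(T_\alpha\wedge1)\big).
\]
By the first inequality of \eqref{eq:BB}, $B_\alpha\wedge T_\alpha\le\widetilde B_\alpha+C\big((A\ell_\alpha)\wedge T_\alpha\big)$. Since $A\ell_\alpha\le1$, \eqref{eq:TH} gives
\[
\big((A\ell_\alpha)\wedge T_\alpha\big)^p\le(A\ell_\alpha)^{p-1}(T_\alpha\wedge1)\le(A\ell_\alpha)^{p-1}H_\alpha .
\]
Recall that $\theta=0$ unless $p=1$. With \eqref{eq:O} we find, for every node,
\[
\int_{P_\alpha}|e(U)-S_\alpha|^p\dx\le C\big(\ell_\alpha^{n-p}\widetilde B_\alpha^p+A^{p-1}\ell_\alpha^{n-1}H_\alpha\big)+\delta\ell_\alpha^n .
\]
Now \eqref{rough2} follows from \eqref{eq:osc} and \eqref{eq:X}.

\step{Proof of \eqref{rough3} and \eqref{rough4}.}
If $\alpha$ is bad, \eqref{eq:cell} gives $|[U]|\le CT_\alpha$ on $\partial O_\alpha$. By \eqref{eq:TH} and \eqref{eq:O},
\[
\int_{(M\cup J_u)\sm\Gamma}g(|[U]-[u]|)\dH\le\mu(\Omega\sm\Gamma)+C\sum_\alpha\ell_\alpha^{n-1}H_\alpha\le C\delta .
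\]
On $\Gamma$ we have
\[
[U]=[v]=\sum_{Q\text{ split}}\varphi_Q\,(a_{(Q,+)}-a_{(Q,-)}),\qquad[u]=\sum_Q\varphi_Q\,(u^+-u^-).
\]
By \eqref{eq:inside}, the cubes that are not split contribute to the last sum only on $N_\eps$. Therefore
\[
\int_\Gamma g(|[U]-[u]|)\dH\le X_2+\mu(N_\eps)\le C\delta,
\]
and \eqref{rough3} is proved.

If $p=1$, a bad node has $T_\alpha>1$, so $H_\alpha\ge1$ by \eqref{eq:TH}. If $\hn(J_u)<\infty$, a bad node has $T_\alpha>0$. Then one of its segments meets $J^*$, where $h\ge1$, and again $H_\alpha\ge1$. In both cases $\hn(M\sm\Gamma)\le C\sum_\alpha\ell_\alpha^{n-1}H_\alpha\le C\delta$.

\step{Conclusion.}
It remains to arrange that $\hn(M\sm J_U)=0$. For each $j$ take $\vartheta_j\in C^\infty(\nu_j^\perp)$, positive in the interior of $\omega_j$ and zero elsewhere, and $\zeta_j\in C_c^\infty(\Omega)$ equal to $1$ on $\Gamma_j$. We add to $U$ the functions
\[
t_j\,\vartheta_j(x')\zeta_j(x)\chi_{\{s_j>0\}}(x)\,e_1\qquad\text{and}\qquad t_\alpha\chi_{O_\alpha}e_1\quad(\alpha\text{ bad}),
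\]
which jump only on $\Gamma_j$ and on $\partial O_\alpha$, respectively. For all but countably many values of each coefficient, the new function jumps almost everywhere on the corresponding hypersurface. Taking the coefficients small enough preserves \eqref{eq:rough}.

Finally, $U\in SBV_{\rm loc}(\Omega;\Rn)$, $e(U)\in L^p$, and $g(|[U]|)$ is integrable on $J_U$. Since $g(t)\ge t\wedge1$, \eqref{eq:def} holds for $U$ with $\lambda_U(B)=\int_B|e(U)|\dx+\int_{B\cap J_U}|[U]|\wedge1\dH$. Thus $U\in GSBD^{p,g}(\Omega)$.
\end{proof}

\section{Proof of the density theorems}\label{Sec3}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
By \eqref{eq:wedge} we may add $t\wedge1$ to $g$, and we may clearly add it to $\psi$. So we assume $g(t),\psi(t)\ge t\wedge1$. Fix $\delta>0$.

\step{Choice of the data.}
Choose $F\in C_c(\Omega;\Mnn)$ with $\int_\Omega|e(u)-F|^p\dx\le\delta/3$. This determines $A$. Choose also $w\in C_c(\Omega;\Rn)$ with $\int_\Omega\psi(|u-w|)\dx\le\delta/3$. To obtain $w$, replace $u$ by $u\chi_{\{|u|\le N\}}$ with $N$ large, and approximate the latter almost everywhere by uniformly bounded functions in $C_c$. Dominated convergence and the doubling property give the bound.

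The set $J_u$ is rectifiable. Hence it is covered, up to an $\hn$-null set, by countably many graphs $\Sigma_j$ of $C^1$ functions $\gamma_j$ with $|\nabla\gamma_j|\le1/(8\kappa)$. Since $\mu$ is finite, there are finitely many disjoint compact sets $K_j\subset J_u\cap\Sigma_j$ with $A^{p-1}\mu(\Omega\sm\bigcup_jK_j)\le\delta/3$. Let $\omega_j$ be a smooth compact neighbourhood of the projection of $K_j$. We take it so small that the graphs $\Gamma_j$ over $\omega_j$ are disjoint, lie in $\Omega$, and satisfy $\sum_j\hn(\Gamma_j\sm K_j)\le\delta$. Then $\Gamma$ is admissible, \eqref{eq:data} holds, and $\hn(\Gamma\sm J_u)\le\delta$.

\step{Proof of \eqref{eq:main}.}
Let $u_k$ be the function given by Theorem~\ref{teo:rough} for $\delta=1/k$. Then \eqref{main1}--\eqref{main4} follow from \eqref{eq:rough}, and \eqref{main1} implies convergence in measure. If $\hn(J_u)<\infty$, then
\[
\hn(J_u\sm J_{u_k})\le\hn(J_u\sm\Gamma)\le\mu(\Omega\sm\Gamma)\le\delta .
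\]
Together with \eqref{main4} this gives \eqref{main5}.

\step{Convergence of the traces.}
By \eqref{main1}--\eqref{main3}, the right-hand side of \eqref{eq:trace} tends to $0$ for the functions $u_k-u$, in every ball $D\subset\Omega$. A rectifiable set is covered, up to a null set, by countably many sets $\Sigma_0$ as in Lemma~\ref{le:trace}. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:bdry}]
In both cases $\hn(\partial\Omega)<\infty$. Let $\Omega'$ be a ball containing $\overline\Omega$, and let $\tilde u$ be the extension of $u$ by $0$.

For every unit vector $\xi$ and Borel set $B\subset\partial\Omega$ we have $\int_{\xi^\perp}\#B^\xi_z\dH(z)\le\hn(B)$, see \cite[2.10.25]{Fed}. So almost every line meets $\partial\Omega$ in finitely many points. On each of the intervals they bound, the slice of $u$ has finite variation by \eqref{eq:def}. Thus $\tilde u\in GSBD(\Omega')$, with $\lambda_{\tilde u}(B)=\lambda_u(B\cap\Omega)+\hn(B\cap\partial\Omega)$. Moreover $e(\tilde u)=e(u)\chi_\Omega$ and $J_{\tilde u}\subset J_u\cup\partial\Omega$.

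The function $g(|[\tilde u]|)$ is integrable on $J_{\tilde u}\cap\partial\Omega$. This is clear if $g$ is bounded. If $\Omega$ is Lipschitz, it follows from the last part of Lemma~\ref{le:trace} and the compactness of $\partial\Omega$. Hence $\tilde u\in GSBD^{p,g}(\Omega')$, and $\hn(J_{\tilde u})$ is finite whenever $\hn(J_u)$ is.

We apply the preceding proof to $\tilde u$ in $\Omega'$. By the last assertion of Theorem~\ref{teo:rough}, the approximating functions have compact support in $\Omega'$ and compact cracks. Their restrictions to $\Omega$ have all the required properties.
\end{proof}

\begin{remark}\label{rem:CC}
In \cite[Theorem~1.1]{CC} the set $\Omega$ has finite perimeter and rectifiable boundary. The proof given there also uses $\hn(\partial\Omega)<\infty$, when $\partial\Omega$ is covered by finitely many cubes up to a set of small measure. In that setting Theorem~\ref{teo:bdry} contains its conclusions, as follows.

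The sets $E_k$ with $|E_k|\to0$ and $\int_{\Omega\sm E_k}|u_k-u|^p\dx\to0$ can be taken as $\{|u_k-u|>t_k\}$, with $t_k\to0$ slowly. The convergence of the truncated traces on $J_{u_k}\cup J_u$ and on $\partial\Omega$ follows from \eqref{main5} and the convergence of the traces in measure. The functions $\psi$ allowed in \cite{CC} are doubling.
\end{remark}

\section{New jumps cannot be avoided when \texorpdfstring{$p>1$}{p>1}}\label{Sec4}

In this section $1<p<\infty$ and $1/p+1/p'=1$. Until the proof of Theorem~\ref{teo:counter} we work in the plane, with coordinates $(x,y)$ and $\Omega=(0,1)\times(-1,2)$. We denote by $\pr$ the projection on the $x$-axis, and we set $V_x:=\{y\colon(x,y)\in V\}$. A \emph{competitor} is a pair $(v,K)$, where $K\subset\Omega$ is relatively closed, $\ho(K)<\infty$, and $v\in C^1(\Omega\sm K;\R^2)$ is bounded with bounded gradient. Then $v\in SBV(\Omega;\R^2)$ and $J_v\subset K$, by \cite[Proposition~4.4]{AFP}.

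\begin{proposition}\label{prop:counter}
There are $f\in SBV(\Omega)\cap L^\infty(\Omega)$ with $\nabla f\in L^p$, a countable union $\Theta$ of segments with $\ho(J_f\sm\Theta)=0$, and $c>0$, such that $u:=fe_2$ satisfies
\begin{equation}\label{eq:lower}
\int_\Omega|v-u|\wedge1\dx\dy+\int_\Omega|e(v)-e(u)|^p\dx\dy+\ho(K\sm\Theta)\ge c
\end{equation}
for every competitor $(v,K)$.
\end{proposition}

The function $f$ passes from $0$ to $1$ across many parallel cracks. Each crack is interrupted by short elastic ligaments and by a strip, in which the construction is repeated. A competitor can use only a small part of the cracks of the deep generations, and there are too many ligaments for it to cut. We shall see that it must then behave like an unbroken body.

We first adapt Proposition~\ref{prop:CCS} to vertical lines.

\begin{lemma}\label{le:vert}
Let $V$ be a bounded connected Lipschitz open subset of $\R^2$ such that every component of every section $V_x$ has length at least $1/4$. There is $\gamma(V)\ge1$ with the following property. Let $V'\subset\Omega$ be a translate of $rV$, and let $(v,K)$ be a competitor. Then there are an affine function $\alpha\colon\R\to\R$, a set $Z\subset\R$ and a function $d\colon\R\to[0,\infty)$ with
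\[
|Z|\le\gamma(V)\,\ho(K\cap V'),\qquad\int_\R d^p\dx\le\gamma(V)\,r^{p-1}\|e(v)\|^p_{L^p(V')},
\]
such that $|v_2(x,y)-\alpha(x)|\le d(x)$ whenever $(x,y)\in V'$ and $x\notin Z$.
\end{lemma}

\begin{proof}
By scaling we may take $V'=V$. Let $a$ and $\omega$ be given by Proposition~\ref{prop:CCS}. Since $e(a)=0$, the component $\alpha:=a_2$ depends only on $x$. Set
\[
Z:=\pr(K\cap V)\cup\{x\colon|\omega_x|>\tfrac18\},\qquad d(x):=8\int_{V_x\sm\omega_x}|v-a|\dy+\int_{V_x}|e(v)|\dy .
\]
Let $x\notin Z$. On each component of $V_x$ the function $v_2(x,\cdot)$ is $C^1$, with derivative $e_{22}(v)$. Each component contains a set of measure at least $1/8$ outside $\omega_x$. This gives the pointwise bound. The bounds on $Z$ and $d$ follow from the inequalities of Chebyshev and H\"older.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The construction depends on an integer $R\ge4$, on multiples $\Lambda_k\ge8$ of $4$, and on positive multiples $N_k$ of $\Lambda_k$, for $k\ge0$. These are chosen below.

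\step{The pattern.}
For $\Lambda=\Lambda_k$, the \emph{reference cell} is $(0,\Lambda)\times(0,1)$. Its \emph{strip} is
\[
\big(\tfrac\Lambda4,\tfrac{3\Lambda}4\big)\times\big(\tfrac12-\tfrac1{2R},\tfrac12+\tfrac1{2R}\big),
\]
a row of $R\Lambda/2$ squares of side $1/R$. Its \emph{crack} is the union of the two vertical sides of the strip and of $([1,\frac\Lambda4]\cup[\frac{3\Lambda}4,\Lambda-1])\times\{\frac12\}$. Its \emph{frame} $V_k$ is the cell minus $[\frac12,\Lambda-\frac12]\times[\frac14,\frac34]$.

Let $\chi(x):=\big(x\wedge(\Lambda-x)-1\big)^+\wedge1$, and define
\[
P(x,y):=\begin{cases}\frac12+R(y-\frac12)&\text{in the strip},\\ (1-\chi(x))\,y+\chi(x)&\text{outside the strip, if }y>\frac12,\\ (1-\chi(x))\,y&\text{outside the strip, if }y<\frac12 .\end{cases}
\]
Then $0\le P\le1$, $P(x,y)=y$ on the boundary of the cell, and $P$ jumps only on the crack. Outside the strip, $|\nabla P|\le2$, and $\nabla P=0$ for $2<x<\Lambda-2$. The total variation of $P$ in the cell is at most $C\Lambda$, with $C$ absolute.

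\step{The function $f$.}
Let $f_0(x,y):=y^+\wedge1$, and let $Q_0:=(0,1)^2$ be the only square of generation $0$. Suppose that the squares of generation $k$, open and of side $\ell_k$, have been defined, and that $f_k$ is affine on each of them with gradient $R^ke_2$.

Divide each of these squares into cells of height $r_k:=\ell_k/N_k$ and width $\Lambda_kr_k$. On the cell with lower left corner $(x_0,y_0)$ we have $f_k=b+R^k(y-y_0)$ for some $b\in\R$, and we put
\[
f_{k+1}(x,y):=b+R^kr_k\,P\Big(\frac{x-x_0}{r_k},\frac{y-y_0}{r_k}\Big).
\]
Elsewhere $f_{k+1}:=f_k$. The squares composing the strips of these cells form generation $k+1$. Those contained in a square $Q$ of generation $k$ are its \emph{children}.

Let $S_k$ be the union of the squares of generation $k$. Then $|S_k|=(2R)^{-k}$ and $0\le f_k\le1$. Moreover $|\mathrm D(f_{k+1}-f_k)|(\Omega)\le CR^k|S_k|=C2^{-k}$. So $f_k$ converges in the $BV$ norm to a function $f$, which belongs to the closed subspace $SBV(\Omega)$.

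Let $\Theta_m$ be the union of the cracks of the cells of generations $k<m$, and let $\Theta:=\bigcup_m\Theta_m$. The jump part of $\mathrm Df$ is concentrated on $\Theta$, so $\ho(J_f\sm\Theta)=0$. Since $\nabla f=\nabla f_{k+1}$ a.e.\ in $S_k\sm S_{k+1}$,
\begin{equation}\label{eq:small}
\|e(u)\|_{L^p(\Omega)}^p\le\|\nabla f\|^p_{L^p(\Omega)}\le\sum_{k\ge0}(2R^k)^p\,\frac4{\Lambda_k}\,(2R)^{-k}.
\end{equation}

For a square $Q=I\times(b,b+\ell)$ of generation $k$ we set
\[
Q^-:=I\times(b-\ell,b),\qquad Q^+:=I\times(b+\ell,b+2\ell),\qquad Q^*:=I\times(b-\ell,b+2\ell).
\]
Thus $Q_0^*=\Omega$. Since $R\ge4$, the rectangles $Q^*$ associated with the squares of a strip are disjoint and lie in the cell of that strip. By construction,
\begin{equation}\label{eq:free}
\Theta_k\cap Q^*=\emptyset,\qquad\Theta\cap Q^*\subset Q,\qquad\Theta\text{ meets no frame.}
\end{equation}

\step{Choice of the parameters.}
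Let $c_0:=\gamma((0,1)^2)$. Let $c_1\ge1$ be an absolute constant such that $\int_I|\alpha|\dx\le c_1\int_G|\alpha|\dx$ for every interval $I$, every affine $\alpha$, and every measurable $G\subset I$ with $|G|\ge|I|/4$. We set
\[
c_*:=2\big(c_1(8+2c_0)+2c_0\big),
\]
and we fix $R\ge4$ with $c_1(2R)^{-1/p'}\le\frac12$. By \eqref{eq:small} we can then fix the $\Lambda_k$ so large that, whatever the $N_k$,
\begin{equation}\label{eq:sigma}
(c_*+3)\,\|\nabla f\|_{L^p(\Omega)}\le\tfrac12 .
\end{equation}
Next let
\[
\gamma_k:=\gamma(V_k),\qquad\beta_k:=\gamma_k^{-1/(p-1)},\qquad A_k:=4(2+c_0+\gamma_k).
\]
Finally we choose $N_k\ge A_{k+1}/\beta_k$.

\step{A rigidity estimate.}
Fix a competitor $(v,K)$ and an integer $m$, and let $L:=K\sm\Theta_m$. For a square $Q=I\times(b,b+\ell)$ and $x\in I$, let $\Delta_Q(x)$ be the absolute value of the difference between the means of $v_2(x,\cdot)$ on $Q^+_x$ and on $Q^-_x$. Let
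\[
\mathcal N(Q):=\ell^{2/p'}\|e(v)\|_{L^p(Q^*)},\qquad\text{so that}\qquad\int_{Q^*}|e(v)|\dx\dy\le3\,\mathcal N(Q).
\]
We claim that for every square $Q$ of generation $k\le m$ there is $Z_Q\subset I$ such that
\begin{equation}\label{eq:claim}
|Z_Q|\le A_k\,\ho(L\cap Q^*),\qquad\int_{I\sm Z_Q}\Delta_Q\dx\le c_*\,\mathcal N(Q).
\end{equation}
We argue by downward induction on $k$. If $k=m$, then $K\cap Q^*=L\cap Q^*$ by \eqref{eq:free}. We take $Z_Q:=\pr(L\cap Q^*)$. For $x\notin Z_Q$ we have $\Delta_Q(x)\le\int_{Q^*_x}|e(v)|\dy$, and \eqref{eq:claim} follows.

Let now $k<m$, and suppose that the claim holds for the children of $Q$. We apply Lemma~\ref{le:vert} to $Q^\pm$, obtaining $\alpha^\pm$, $Z^\pm$, $d^\pm$. We also apply it to the frame of each cell $\mathcal C$ of $Q$, obtaining $Z_{\mathcal C}$ and $d_{\mathcal C}$. By \eqref{eq:free}, $K$ coincides with $L$ in all these sets.

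Let $G\subset I$ be the projection of the children of $Q$, so that $|G|=\ell/2$. For $x\in G$, the vertical line through $x$ crosses $N_k$ cells $\mathcal C_i$ of $Q$, and one child $Q_i$ in each. Let $\mathcal B(x):=\{i\colon x\in Z_{Q_i}\}$. By the inductive hypothesis, $\int_G\#\mathcal B(x)\dx\le A_{k+1}\ho(L\cap Q^*)$. Set
\[
Z:=\pr(L\cap Q^*)\cup Z^+\cup Z^-\cup\bigcup_{\mathcal C}Z_{\mathcal C}\cup\{x\in G\colon\#\mathcal B(x)>\beta_kN_k\}.
\]
By the choice of $N_k$,
\[
|Z|\le\Big(1+c_0+\gamma_k+\frac{A_{k+1}}{\beta_kN_k}\Big)\ho(L\cap Q^*)\le\frac{A_k}4\,\ho(L\cap Q^*).
\]
If $|Z|>\ell/4$, then \eqref{eq:claim} holds with $Z_Q:=I$. Otherwise we take $Z_Q:=Z\cap I$, and we have $|G\sm Z|\ge\ell/4$.

Let $x\in G\sm Z$. Within $Q^*$, the vertical line through $x$ meets $K$ only inside the children $Q_i$. Hence
\[
\Delta_Q(x)\le\int_{Q^*_x}|e(v)|\dy+\sum_i\Delta_{Q_i}(x).
\]
For $i\in\mathcal B(x)$ we compare the two sides of $Q_i$ through the frame of $\mathcal C_i$. This gives
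\[
\Delta_{Q_i}(x)\le2d_{\mathcal C_i}(x)+\int_{(\mathcal C_i)_x}|e(v)|\dy .
\]
By H\"older's inequality,
\[
\Delta_Q(x)\le2\int_{Q^*_x}|e(v)|\dy+\sum_{i\notin\mathcal B(x)}\Delta_{Q_i}(x)+2(\beta_kN_k)^{1/p'}\Big(\sum_{\mathcal C}d_{\mathcal C}(x)^p\Big)^{1/p}.
\]

We integrate over $G\sm Z$. The first term contributes at most $6\,\mathcal N(Q)$. The children have total area $\ell^2/(2R)$. So, by the inductive hypothesis and H\"older's inequality, the second term contributes at most $c_*(2R)^{-1/p'}\mathcal N(Q)$. Since $N_kr_k=\ell$, the third contributes at most
\[
2(\beta_kN_k\ell)^{1/p'}\big(\gamma_kr_k^{p-1}\big)^{1/p}\|e(v)\|_{L^p(Q^*)}=2\beta_k^{1/p'}\gamma_k^{1/p}\mathcal N(Q)=2\,\mathcal N(Q).
\]
Thus $\int_{G\sm Z}\Delta_Q\dx\le\big(8+c_*(2R)^{-1/p'}\big)\mathcal N(Q)$.

It remains to pass from $G$ to $I$. On $I\sm Z$ the functions $\Delta_Q$ and $|\alpha^+-\alpha^-|$ differ by at most $d^++d^-$, and $\int_I(d^++d^-)\dx\le2c_0\,\mathcal N(Q)$. By the definition of $c_1$,
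\[
\int_{I\sm Z}\Delta_Q\dx\le\Big(c_1\big(8+c_*(2R)^{-1/p'}+2c_0\big)+2c_0\Big)\mathcal N(Q)\le c_*\,\mathcal N(Q).
\]
This proves \eqref{eq:claim}.

\step{Proof of \eqref{eq:lower}.}
We have $f=1$ in $Q_0^+$ and $f=0$ in $Q_0^-$. Let $x\in(0,1)\sm(Z_{Q_0}\cup\pr L)$ and $t\in(0,1)$. The vertical line through $x$ does not meet $K$ in $Q_0^\pm$. Hence
\[
1\le\big(|v-u|\wedge1\big)(x,1+t)+\big(|v-u|\wedge1\big)(x,-t)+\Delta_{Q_0}(x)+\int_{-1}^2|e(v)|(x,y)\dy .
\]
Integrating in $x$ and $t$ and using \eqref{eq:claim}, we get
\[
1-(A_0+1)\,\ho(K\sm\Theta_m)\le\int_\Omega|v-u|\wedge1\dx\dy+(c_*+3)\|e(v)\|_{L^p(\Omega)} .
\]
None of the constants depends on $m$. Since $\ho(K)<\infty$, we have $\ho(K\sm\Theta_m)\to\ho(K\sm\Theta)$ as $m\to\infty$. By \eqref{eq:sigma} we conclude that
\[
\tfrac12\le(A_0+1)\,\ho(K\sm\Theta)+\int_\Omega|v-u|\wedge1\dx\dy+(c_*+3)\|e(v)-e(u)\|_{L^p(\Omega)},
\]
which implies \eqref{eq:lower}.
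\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:counter}]
Let $f$ be the function of Proposition~\ref{prop:counter}, extended so as not to depend on the last $n-2$ variables $z$. Up to a null set, $J_u\subset\widetilde\Theta:=\Theta\times(0,1)^{n-2}$.

By Theorem~\ref{teo:bdry} applied to $v$, and in particular by \eqref{main4}, it is enough to prove the inequality when $v$ is the restriction of a piecewise smooth function with compact crack $M$. In that case, for almost every $z$, the first two components of $v(\cdot,z)$ and the section of $M\cap\Omega$ at $z$ form a competitor. We integrate \eqref{eq:lower} in $z$. By the coarea formula on $M$, the last term gives at most
\[
\hn\big((M\cap\Omega)\sm\widetilde\Theta\big)\le\hn(J_v\sm J_u).\qedhere
\]
\end{proof}

\begin{remark}
The example also shows that finite perimeter cannot replace $\hn(\partial\Omega)<\infty$ in Theorem~\ref{teo:bdry}. Let $n=2$, $S_\infty:=\bigcap_k\overline{S_k}$, and $\Omega':=\Omega\sm(\Theta\cup S_\infty)$. The set $\Theta\cup S_\infty$ is compact and Lebesgue negligible. So $\Omega'$ is open, has finite perimeter, and $u\in W^{1,p}(\Omega';\R^2)$.

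The projections of $\overline{S_k}$ on the two axes have measures $2^{-k}$ and $R^{-k}$. Hence $S_\infty$ meets every $C^1$ curve in an $\ho$-null set. Thus $\ho((M\cap\Omega)\sm\Theta)\le\ho(M\cap\Omega')$ for every compact $C^1$ curve $M$. An approximation of $u$ in $\Omega'$ as in Theorem~\ref{teo:bdry} would therefore contradict \eqref{eq:lower}.
\end{remark}

\section{Approximation of cohesive fracture energies}\label{Sec5}

Let $W\colon\Mnn\to[0,\infty)$ and $\phi\colon\Rn\times\mathbb S^{n-1}\to[0,\infty)$ be continuous, with
\[
W(\xi)\le C(1+|\xi|^p),\qquad\phi(a,\nu)=\phi(-a,-\nu)\le Cg(|a|).
\]
For $\tau\ge0$ and $u\in GSBD^{p,g}(\Omega)$ we set
\[
\mathcal E(u):=\int_\Omega W(e(u))\dx+\int_{J_u}\big(\tau+\phi([u],\nu_u)\big)\dH .
\]
This includes Griffith's energy, for $\phi=0$. For $\tau=0$ it includes cohesive energies with densities such as $|[u]|\wedge1$ and $|[u]|^q\wedge1$, $0<q<1$.

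\begin{corollary}\label{cor:energy}
Let $\Omega$ be a bounded open set, and let $u\in GSBD^{p,g}(\Omega)$ with $\mathcal E(u)<\infty$. There are piecewise smooth $u_k\to u$ in measure with $\mathcal E(u_k)\to\mathcal E(u)$. Under the assumptions of Theorem~\ref{teo:bdry}, they may be taken regular up to the boundary as stated there.
\end{corollary}

\begin{proof}
We may assume $g(t)\ge t\wedge1$, and we take the sequence of Theorem~\ref{teo:main} or~\ref{teo:bdry}. The bulk term converges by \eqref{main2}. If $\tau>0$, then $\hn(J_u)<\infty$, and $\hn(J_{u_k})\to\hn(J_u)$ by \eqref{main5}.

Orient the rectifiable set $J:=J_u\cup\bigcup_kJ_{u_k}$ by a single normal $\nu$. By \eqref{main3} and subadditivity, $g(|[u_k]|)\to g(|[u]|)$ in $L^1(J)$. Moreover, every subsequence has a further subsequence along which $[u_k]\to[u]$ almost everywhere on $J$. Since $\phi(0,\nu)=0$, the generalised dominated convergence theorem gives $\phi([u_k],\nu)\to\phi([u],\nu)$ in $L^1(J)$.
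\end{proof}

Consequently, let $\mathcal F$ be a functional that is lower semicontinuous for the convergence in measure. If $\mathcal F\le\mathcal E$ on piecewise smooth displacements, then $\mathcal F\le\mathcal E$ on all of $GSBD^{p,g}(\Omega)$. This applies when $\mathcal F$ is the upper $\Gamma$-limit of an approximation scheme, or the relaxation of $\mathcal E$ from piecewise smooth displacements. For brittle and cohesive energies alike, recovery sequences therefore need only be constructed for displacements that are smooth away from a $C^1$ manifold.

\end{document}
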